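# The torsion index of the half-spin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine Grothendieck's torsion index of HSpin(2n) for every even n. The half-spin groups were the only split simple groups for which it was not known.

## 1. Introduction

Let G be a compact connected Lie group with maximal torus T. The *torsion index* τ(G) is the least positive integer whose product with the class of a point lies in the subring of H\*(G/T;ℤ) generated by the characters of T. It equals the least common multiple of the indices of all torsors under the corresponding split group [G, T2].

Write ord for the 2-adic valuation and α(m) for the number of ones in the binary expansion of m. Powers of 2 include 1. For a nonzero even integer n, of either sign, put
$$N(n)=\frac{n(n-1)}2,\quad k(n)=\lfloor\log_2(N(n)+1)\rfloor,\quad s=\operatorname{ord}n,\quad \sigma=2^s,\quad M=2\sigma .$$

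### Previous results

Totaro [T1, T2] completed the computation of τ for simply connected and adjoint groups. He showed that $\tau(\mathrm{Spin}(2n))=2^{n-1-k(n)}$, except for certain n slightly larger than a power of 2, where it is twice that.

The best results for half-spin groups are due to Baek and Devyatov [BD]. They prove that the integer τ(HSpin(2n))/τ(Spin(2n)) is at most 2, unless $n=2^s$ or $3\cdot2^s$, in which case it is at most 8. They show that it is 1 for about 79% of the even n in a long dyadic interval, and for most n ≡ 2 mod 4. For n = 2, 4, 6, 8 the torsion index is $2,2^3,2^2,2^6$ [T1, BD]. To my knowledge, no lower bound beyond τ(Spin(2n)) was known for any n > 8.

### The result

Suppose $|n|\ge3\sigma$ and $|n|<2^j\le N(n)+1$. Put $r=N(n)+1-2^j$. For $i\ge s+2$, let $\nu_i\equiv n \bmod 2^i$ be the residue with $|\nu_i|<2^{i-1}$. Let f be the largest i such that $|\nu_i|=\sigma$ or $N(\nu_i)<r$. Put $\nu=\nu_f$ and $h=2^{f-1}$, and define p by
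$$r=N(\nu)+1+h(2p-1).\tag{1}$$
Since $\nu_{f+1}\ne\nu$, the number n − ν is an odd multiple of $2^f$. Hence $|\nu|<h<|n|$, $j\ge f$, and N(n) − N(ν) is an odd multiple of h. So p is an integer, and p ≥ 1 if |ν| ≠ σ. We call (f, ν, p) the *data of* (n, j).

Define μ(n) recursively:

* $\mu(\sigma)=1-\sigma/2$ and $\mu(-\sigma)=2-\sigma/2$.
* $\mu(\pm3\sigma)=\max(2s,3)$.
* If $|n|\ge5\sigma$, then $2^{k(n)-1}>|n|$. Using the data of (n, k(n)), set μ(n) = k(n) if
$$p+\mu(\nu)\ge f-1,\tag{2}$$
and μ(n) = k(n) − 1 otherwise.

**Theorem.** *For every even n ≥ 2 we have* $\tau(\mathrm{HSpin}(2n))=2^{\,n-1-\kappa(n)}$, *where*
$$\kappa(n)=\begin{cases}\max(0,\,2s-5)&\text{if } n=2^s,\\ \mu(n)&\text{otherwise.}\end{cases}$$

**Corollary.**

1. *The ratio τ(HSpin(2n))/τ(Spin(2n)) is 8 for* $n=2^s\ge8$, *and 4 for* $n=3\cdot2^s\ge12$.
2. *Let n ≥ 5σ and k(n) = 2e − 1, and write* $n=2^e+n'$. *Then κ(n) = k(n) − 1 if n′ + μ(n′) ≤ e − 2, and κ(n) = k(n) otherwise.*
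3. *For all but finitely many n ≥ 5σ with k(n) even, κ(n) = k(n).*

Exceptions in part 3 do occur, for example n = 46 and n = 92. They reflect the binary digits of √2. The finiteness statement is ineffective, but the Theorem decides every n and uses no Diophantine input. Some values are:

| n | 10 | 12 | 14 | 16 | 18 | 20 | 22 | 24 | 26 | 28 | 30 | 32 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| log₂ τ | 4 | 7 | 7 | 12 | 11 | 12 | 14 | 17 | 17 | 19 | 21 | 26 |

### Method

Our setting resembles the Borel–Toda approach as Nakagawa [N] applies it to E₈/T. There one works with the classes of degree two, singles out one coordinate, and tracks the exact divisibility of the relations given by Weyl invariants, guided by Steenrod operations. Here the relevant class is the series Φ of §2, a 2-integral lift of the total conjugate Steenrod square of the Euler class.

The use of divided powers of $x_1+\dots+x_n$ and relation (7) come from Totaro [T1, T2]; see also [BD]. The matchings of §5 are analogues of his decompositions into pairs with sum a power of 2. In §3 we use the standard semi-infinite wedge formalism.

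## 2. Reduction to a determinant

Let n > 0 be even and N = N(n). The character lattice of HSpin(2n) is generated by the root lattice and $\varpi=(x_1+\dots+x_n)/2$. The root lattice generates the graded ring
$$\mathcal R=\mathbb Z[2x_1,z_2,\dots,z_n],\qquad z_i=x_i-x_1 .$$

Let ⟨H⟩ be the coefficient of $x_1x_2^3\cdots x_n^{2n-1}$ in $\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,\pi H$. Up to sign this is integration over Sp(n)/T, so it kills the ideal generated by the $e_i(x_1^2,\dots,x_n^2)$, i > 0. Integration over our flag manifold is $F\mapsto\pm2^{n-1}\langle x_1\cdots x_nF\rangle$. Indeed, both functionals are Weyl anti-invariant in degree 2N, and the flag manifold is a tower of n − 1 quadrics, on which $x_1^{2n-2}x_2^{2n-4}\cdots x_{n-1}^2$ has degree $\pm2^{n-1}$.

Put
$$X(x)=\tfrac12(e^{2x}-1),\qquad \Phi=\prod_iX(x_i),\qquad\lambda(F)=\langle\Phi F\rangle .$$
The coefficient of $x^i$ in X has valuation α(i) − 1. So X is 2-integral, and $X(x)\equiv T(x):=\sum_{i\ge0}x^{2^i}$ mod 2. Since $X(x)=xe^x\cdot\sinh(x)/x$, we have $\lambda(F)=\langle x_1\cdots x_ne^{2\varpi}F\rangle$.

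For $F\in\mathcal R_{2N-m}$, the integral of $\varpi^mF$ is therefore $\pm2^{n-1-m}m!\,\lambda(F)$. It is zero if m > N. Thus $\tau=2^{n-1-\kappa}$, where
$$\kappa=\max_{0\le m\le N}(\alpha(m)-o_m),\qquad o_m=\min_{F\in\mathcal R_{2N-m}}\operatorname{ord}\lambda(F)\ge0.\tag{3}$$
No odd prime divides τ, because every $2x_i$ lies in 𝓡.

Now translate all variables by a, and write $H(x+a)=\sum a^i\partial^{(i)}H$. Put
$$\xi=x+a,\quad u=x^2-a^2,\quad b=X(a),\quad\rho=2a,\quad\varepsilon_\delta=\tbinom n\delta a^{2\delta}.$$
Then $\xi^2=u+\rho\xi$, $X(x)=e^{-2a}(X(\xi)-b)$, and $x^{2n}=u^n+\sum_{\delta\ge1}\varepsilon_\delta u^{n-\delta}$.

Regard b, ρ, $\varepsilon_\delta$ for a moment as independent variables. For $A=(a_1,\dots,a_n)$, write $\xi^{a_j}(X(\xi)-b)=P_j(u)+\xi Q_j(u)$. Let $\mathcal D_A\in\mathbb Z_{(2)}[[b,\rho,\varepsilon]]$ be the determinant of $Q_1,\dots,Q_n$ modulo $u^n+\sum\varepsilon_\delta u^{n-\delta}$, in the basis $1,u,\dots,u^{n-1}$. It has degree at most n in b. Since $\langle\prod H_j(x_j)\rangle$ is the determinant of the odd parts of the $H_j$ modulo $x^{2n}$, we get
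$$\sum_ia^i\lambda(\partial^{(i)}x^A)=e^{-2na}\,\mathcal D_A.\tag{4}$$

With S(i,β) the Stirling numbers of the second kind, $[a^i]b^\beta=2^{i-\beta}\beta!\,S(i,\beta)/i!$. Hence
$$\operatorname{ord}[a^i]b^\beta=\alpha(i)-\alpha(\beta)+\operatorname{ord}S(i,\beta).\tag{5}$$
In particular, if B is a power of 2, then $[a^{B-1}]b^\beta$ is odd exactly when β = B − 1.

Modulo $(2,a^M)$, the elements ρ and $\varepsilon_\delta$ vanish and $X(\xi)=\xi+T$, where T = T(u) satisfies $T^2+T=u$. Put
$$v_{2j}=u^j,\qquad v_{2j+1}=u^j(T+b).$$
For a power of two B ≤ M we obtain
$$\lambda(\partial^{(B-1)}x^A)\equiv[b^{B-1}]\det(v_{a_1},\dots,v_{a_n})\pmod2,\tag{6}$$
where the determinant is taken in $\mathbb F_2[b][T]/(T^n)$.

Let Σ(n) be the set of pairs (r, β) such that $b^\beta$ occurs in one of these determinants with $\sum a_j=N+r+\beta$.

**Lemma 1.** *We have* $o_m=0$ *if and only if* $(N-m,M-1)\in\Sigma(n)$. *If* $(N-m,B-1)\in\Sigma(n)$ *for a power of two B with 2 ≤ B ≤ M, then* $o_m\le\log_2(M/B)$.

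*Proof.* Modulo 2, an element of 𝓡 has the form $F(z)=\partial^{(M-1)}(x_1^{M-1}F(z))$. With (6), this gives "only if".

It remains to prove the second statement. Modulo 2, $\partial^{(B-1)}x^A$ is a polynomial in z and $x_1^B$. So some $\lambda(F(z)x_1^{Bi})$ of the required degree is odd. Modulo the $e_j(x_1^2,\dots,x_n^2)$,
$$\tbinom ni(-x_1^2)^i\equiv e_i(x_1^2-x_1^2,\dots,x_n^2-x_1^2)\in\mathcal R,\tag{7}$$
and $\operatorname{ord}\binom ni=s-\operatorname{ord}i$ for 0 < i ≤ σ. Thus odd multiples of $x_1^M$ and of every $(M/B)x_1^{Bi}$ are congruent to elements of 𝓡. ∎

## 3. The sets Σ(n)

The $v_i$, i ∈ ℤ, form an $\mathbb F_2[b]$-basis of $\mathbb F_2[b][T,u^{-1}]$. For even n of either sign, let $U_n$ be multiplication by $T^nu^{-n/2}$. Then $U_nv_i=v_i+$ lower terms, and $U_{n+n'}=U_nU_{n'}$.

A *state* is a set S obtained from $\mathbb Z_{\ge0}$ by replacing finitely many elements by equally many negative integers. Its *degree* |S| is the sum of the removed elements minus the sum of the added ones. By unitriangularity, the minors $U_n(S,S')$ are finite determinants and satisfy the Cauchy–Binet formula. Put $\omega_n(S)=U_n(S,\mathbb Z_{\ge0})$. Then
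$$\omega_n(S)=\sum_{S'}U_{n-\nu}(S,S')\,\omega_\nu(S').\tag{8}$$

For n > 0, the $T^nv_i$ with i ≥ 0 form a basis of the ideal $(T^n)$. By complementary minors, $\omega_n(S)$ is the determinant in (6) for $A=\{a\ge0:a-n\notin S\}$, and $\sum a_j=N(n)+|S|$. So
$$\Sigma(n)=\{(|S|-\beta,\ \beta):b^\beta\text{ occurs in }\omega_n(S)\}.$$
We take this as the definition for n < 0. The substitution T ↦ T + 1, b ↦ b + 1 fixes every $v_i$ and exchanges $U_n$ and $U_{-n}$. Therefore
$$\omega_{-n}(S)(b)=\omega_n(S)(b+1).\tag{9}$$

**Matchings.** Let n > 0. A nonzero determinant has A ⊂ [0, 2n). Write $A=\{2j+1:j\in J\}\cup\{2i:i\in[0,n)\setminus I\}$, with I, J ⊂ [0, n) of equal size. Then
$$\omega_n(S)=\det\big(b\,\delta_{ij}+[\,i-j\text{ is a power of }2\,]\big)_{i\in I,\,j\in J}.\tag{10}$$
A term of (10) with β fixed points and edges of lengths $\ell_1,\ell_2,\dots$ satisfies $N(n)-|S|+\beta=\sum(2\ell_i-1)$. Together with (9), this gives the following for n of either sign:

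* $\omega_n(S)$ has degree at most |n| in b.
* $\omega_n(S)=0$ unless $[\,|n|,\infty)\subset S\subset[-|n|,\infty)$.
* Every $(r,\beta)\in\Sigma(n)$ has $r\le N(n)$.

**Moves.** We have $T^{2^f}=T+u+u^2+u^4+\dots+u^{2^{f-1}}$, and
$$Tv_{2j}=v_{2j+1}+bv_{2j},\qquad Tv_{2j+1}=v_{2j+2}+(1+b)v_{2j+1}+(b+b^2)v_{2j}.$$
So an off-diagonal entry of $U_{\pm2^f}$ lowers the index by $2^f-t$, where $t\in\{-1,0,1,2,4,\dots,2^{f-1}\}$. We call it a *move of level f, type t and length* $2^f-t$. Its coefficient is:

* 1 if t > 0;
* b or 1 + b if t = 0;
* b + b² if t = −1, which occurs only from odd indices.

A minor $U(S,S')$ of a power of $U_{\pm2^f}$ is a sum of products of coefficients of moves with total length |S| − |S′|. In particular, every $(r,\beta)\in\Sigma(n)$ has r ≥ 0.

**Proposition 2.** *Let |n| ≥ 3σ and μ = μ(n), so that* $2^\mu>|n|$.

1. *If* $2^j>|n|$, *then* $(N(n)+1-2^j,M-1)\in\Sigma(n)$ *if and only if j ≤ μ.*
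2. *If* $(N(n)-m,\beta)\in\Sigma(n)$ *and* $\beta\ge M-1-2c$ *for an integer c ≥ 0, then* $m\le3\cdot2^\mu-2+c(2^\mu-1)$.

The only $m\le3\cdot2^\mu-2$ with α(m) > μ is $2^{\mu+1}-1$. So the proposition implies
$$(N(n)-m,M-1)\in\Sigma(n)\ \Longrightarrow\ \alpha(m)\le\mu(n).\tag{11}$$

We prove Proposition 2 by induction on |n| in §§4–6. Let (f, ν, p) be the data of (n, j). The main step is to show that $(r,M-1)\in\Sigma(n)$ if and only if (2) holds.

## 4. Condition (2) is necessary

Assume $(r,M-1)\in\Sigma(n)$. By (8), there are a state S′ and a family of $\tilde p$ moves of level f, with product of coefficients Q, such that $b^{M-1}$ occurs in $Q\,\omega_\nu(S')$ and the total length is r + M − 1 − |S′|. We will use the following fact:

(∗) If $h-1+2h(\tilde p-p)$ is a sum of powers of 2 not exceeding h, then $\tilde p\ge p$ and the sum has at least $f-1+2(\tilde p-p)$ terms.

It therefore suffices to write this number as such a sum with at most $\tilde p+\mu(\nu)$ terms. The maximality of f is not needed in this section.

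**Case |ν| ≠ σ.** Put μ = μ(ν), and suppose that (2) fails. Then $2^{\mu+2}\le h$.

Choose a monomial from each factor of $Q\,\omega_\nu(S')$, with product $b^{M-1}$. The last factor gives a pair $(N(\nu)-m',\beta')\in\Sigma(\nu)$. Suppose that c of the moves contribute a positive power of b. Then β′ ≥ M − 1 − 2c, and each of these moves contributes 2h or 2h − 1 to r. By (1),
$$Z+(\text{sum of the types of the other }\tilde p-c\text{ moves})=h-1+2h(\tilde p-p),$$
where $0\le m'\le Z\le m'+c$ and the types in the sum are nonnegative.

We claim that Z is a sum of at most μ + c powers of 2 not exceeding h. For c = 0 this follows from Proposition 2 and (11) for ν. For c ≥ 1, Proposition 2 gives $Z\le(3+c)2^\mu-2\le c\,2^{\mu+2}-2$, and division with remainder by $2^{\mu+2}$ proves the claim. Now (∗) gives (2), a contradiction.

**Case |ν| = σ.** Expand $\omega_\nu(S')$ into moves as well. We obtain $p_0$ moves of level s, of total length |S′|, such that $b^{M-1}$ occurs in the product of all $p_0+\tilde p$ coefficients. Suppose that c of all these moves have type −1 and $c_0$ have type 0. Put Y = M − 1 − c.

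For some i with $0\le i\le c_0$, the number $[b^{M-1}]\,b^i(b+b^2)^c=\binom c{Y-i}$ is odd. So 0 ≤ Y − i ≤ Y < 2σ, and Y − i shares no binary digit with Y. This forces Y − i < σ, and then Y − i ≤ σ − α(Y). Hence
$$c+c_0\ge\sigma-1+\alpha(Y).\tag{12}$$

Let $\Theta_s$ and $\Theta_f$ be the sums of the positive types at the two levels. Put η = 1 if ν = σ, and η = 0 if ν = −σ. Set
$$p_1=p_0-\sigma/2+\eta,\qquad Z=\Theta_s+Y+\sigma/2-\sigma p_1 .$$
Adding up lengths and using (1) gives
$$Z+\Theta_f=h-1+2h(\tilde p-p).$$
It also gives $Z=N(\nu)-|S'|+M-1-c_f$, where $c_f$ counts the moves of level f and type −1. Since $b^{c_f}$ divides Q, some $b^{\beta'}$ with $\beta'\le M-1-c_f$ occurs in $\omega_\nu(S')$. As $|S'|-\beta'\le N(\nu)$, we get Z ≥ 0.

A family of powers of 2, each at most σ, with sum at least σ has a subfamily with sum exactly σ. If $p_1\ge0$, remove $p_1$ such subfamilies from the family consisting of the positive types of level s, the binary digits of Y, and σ/2. If $p_1<0$, add $-p_1$ copies of σ instead. By (12), the number of terms in the resulting expression for $Z+\Theta_f$ is at most
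$$(p_0+\tilde p-c-c_0)+\alpha(Y)+1-p_1\le\tilde p+2-\eta-\sigma/2=\tilde p+\mu(\nu).$$
So (∗) gives (2). ∎

## 5. Condition (2) is sufficient

Assume (2). Then p ≥ 1. Note that an integer Z is a sum of exactly c powers of 2 whenever α(Z) ≤ c ≤ Z.

### 5.1. The case p + |ν| ≤ h/2

The operator $U=U_{n-\nu}$ is $U_{2h}$ times a power of $U_{\pm4h}$. Its off-diagonal entries lower indices by at least h. For odd i we have $Uv_i=v_i+\sum_\ell\psi_\ell v_{i-\ell}$, with $\psi_\ell$ independent of i. Here $\psi_{2h-t}=1$ for powers of two t ≤ h, $\psi_{2h}\in\{b,1+b\}$, and $\psi_{2h+1}=b+b^2$.

Fix S′ with $\omega_\nu(S')\ne0$. Put $c_i=|\nu|+2i-1$ for 1 ≤ i ≤ p; these odd numbers are less than h − |ν|. Form S from S′ by replacing the $c_i$ by distinct integers $d_i<-|\nu|$.

Consider a nonzero term of (8), given by a bijection S″ → S. The largest index that it moves is not in S, so it is less than h − |ν|. All moved indices therefore land below −|ν|. So exactly p indices move. They must be the $c_i$, and S″ = S′. Thus
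$$\omega_n(S)=\omega_\nu(S')\det(\psi_{c_i-d_l}).$$
The last determinant is the coefficient of $\prod\zeta_l^{-d_l}$ in $\det(\zeta_l^{-c_i})\prod_l\big(\sum_\ell\psi_\ell\zeta_l^\ell\big)$. Laurent polynomials over 𝔽₂ form a domain. Hence it suffices to find S′ and types $t_1,\dots,t_p$ such that
$$[b^{M-1}]\,\omega_\nu(S')\prod\psi_{2h-t_i}\ne0,\qquad|S'|+\sum(2h-t_i)=r+M-1 .$$

If |ν| ≠ σ, put i = min(μ(ν), f − 2), so that $2^i>|\nu|$. By induction, choose S′ giving $(N(\nu)+1-2^i,M-1)\in\Sigma(\nu)$. Choose positive types with sum $h-2^i$. This is possible because $f-1-i\le p\le h/2$.

If |ν| = σ, take I = J = [0, σ) in (10). Then $\omega_\nu(S')$ is monic of degree σ, and |S′| = N(σ) + σ. Take σ/2 − 1 types equal to −1 and one equal to 0, so that the product is monic of degree M − 1. The other p − σ/2 types must be positive, with sum h − 1 − σ/2 if ν > 0, and h − 1 − 3σ/2 if ν < 0. These numbers have f − 2 and f − 3 binary ones respectively, and they are at least p − σ/2. So (2) allows the choice.

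### 5.2. Rigid configurations

A *rigid configuration* is a pair of disjoint finite sets I, J ⊂ ℤ with exactly one *matching*, that is, one bijection J → I whose edge lengths i − j are all powers of 2. Its *weight* is $\sum(2\ell-1)$, summed over the edge lengths ℓ. Its *overlap* is max J − min I.

Suppose a rigid configuration of weight m in [0, L), with L even, leaves at least β points unused. Add β of these points to both I and J. Then (10) is monic of degree β, so by (9),
$$(N(L)-m,\beta)\in\Sigma(L)\cap\Sigma(-L).\tag{13}$$

**Lemma 3.** *Let H be a power of 2 and 0 ≤ x ≤ H. Given a rigid configuration in [x, H) with overlap less than H/4, add the edges j → j + H for 0 ≤ j < x. The result is rigid.*

*Proof.* Suppose that a matching sends an old point j to a new point. Follow this matching forwards and the added edges backwards, alternately, until an old point i is reached. The path has c ≥ 1 backward steps of length H, and c + 1 forward steps of length at most H/2. So i = j or j − i ≥ H/4, and both are excluded.

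Hence old points are matched among themselves, and so are new points. The total length forces every new edge to have length H. ∎

### 5.3. The case p + |ν| > h/2

Put d = h − |ν|, x = d − p and $L=|\nu_{f+1}|=h+d$. Then x < h/2. The difference $N(\nu_{f+1})-N(\nu)$ is h(2d + 1) if ν > 0, and h(2d − 1) if ν < 0. Since $r\le N(\nu_{f+1})$, we get x ≥ 0, and x ≥ 1 if ν < 0. By (1),
$$N(L)-r=x(2h-1)+R,\qquad R=h-1-p+\min(\nu,0).$$
Here 0 ≤ R ≤ h − 2, and R = x − 1 if ν < 0.

Let y be the least number of terms in an expression $R=\sum(2\ell_i-1)$ with the $\ell_i$ powers of 2. Then y ≤ y′ whenever α(R + y′) ≤ y′.

*Claim:* $y\le z:=|\nu|/2-\sigma+p$.

We have R + z = h − 1 + ν/2 − σ. If |ν| = σ, the inequality α(R + z) ≤ z is exactly (2). If |ν| ≥ 3σ, then R + z differs from h − 1 and is less than 3h/2 − 1, so α(R + z) ≤ f − 2. Also $2^{f-2}<|\nu|+p\le6z-5\le2^{z+1}$, so f − 2 ≤ z. This proves the claim.

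Choose $\ell_1\le\dots\le\ell_y$ with $(\ell_y,\dots,\ell_1)$ lexicographically maximal. Note that $\ell_y\le h/4$. Put $j_1=0$ and $i_c=j_c+\ell_c$, and let $j_{c+1}$ be the least integer greater than $j_c$ that is not among $i_1,\dots,i_c$.

This configuration is rigid. Indeed, by lexicographic maximality every matching sends $j_y$ to $i_y$, and one continues by induction. Also $j_y\le2(y-1)$. So if
$$2(y-1)\le h/4,\tag{14}$$
the configuration lies in [0, h/2] and has overlap less than h/4. Translate it into [x, h) and apply Lemma 3 with H = h. We obtain:

(∗∗) a rigid configuration in [0, L), with x + y edges, weight N(L) − r, and overlap less than h/2.

We always have y ≤ f − 1, which gives (14) for f ≥ 6. For f ≤ 5 we have y ≤ f − 2, and hence (14), unless R = h + 1 − f. In that case R ≥ h/2, so ν > 0 and p = f − 2. Condition (2) excludes ν = σ, so ν ≥ 6. Two cases remain.

* **f = 4.** Then ν = 6 and x = 0. The configuration J = {0,2,4}, I = {1,3,6} satisfies (∗∗).
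* **f = 5.** Then x ≤ 7, and the configuration is J = {0,2,4,5}, I = {1,3,6,9}. Add the edges j → j + 16 for the x largest elements j of {−9,−8,−6,−5,−4,−2,−1}. In the proof of Lemma 3, the only possible path runs from 5 to 1 and starts with 5 → 9 or 5 → 13. Neither 9 nor 13 is a new point, so the result is rigid. It fits into x + 18 < L consecutive points, which gives (∗∗).

By the claim, (∗∗) leaves at least L − 2x − 2z = M points unused.

For i ≥ f + 1, either $\nu_{i+1}=\nu_i$, or $|\nu_i|=H-x'$ and $|\nu_{i+1}|=H+x'$ with $H=2^{i-1}\ge2h$. In the second case, translate by x′ and apply Lemma 3. This preserves the bound on the overlap and the number of unused points. It adds x′(2H − 1) = N(H + x′) − N(H − x′) to the weight.

Eventually we reach a rigid configuration in [0, |n|) of weight N(|n|) − r. By (13), $(r,M-1)\in\Sigma(n)$. ∎

## 6. End of the proof of Proposition 2

If $2^j>N(n)+1$, then r < 0 and the pair in part 1 does not occur. So we may assume j ≤ k(n).

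**Case |n| = 3σ.** Here f = s + 2 and ν = −n/3. For either sign, (2) reads $2^{j-s-2}\le\sigma/2-s+1$. This is equivalent to j ≤ max(2s, 3), which proves part 1.

For s = 1, part 2 holds because m ≤ N(n) ≤ 21. Let s ≥ 2, and expand (8) into moves of levels s and s + 2. At least σ − c moves contribute a positive power of b. At least σ/2 − c of these have level s + 2, because $\deg_b\omega_\nu\le\sigma$. Each contributes at least σ − 1 or 4σ − 1 to N(n) − m, according to its level. Thus
$$N(n)-m\ge N(\sigma)+(\sigma/2-c)(4\sigma-1).$$
It follows that $m\le2\sigma^2+5\sigma/2+c(4\sigma-1)\le3\sigma^2-2+c(\sigma^2-1)$.

**Case |n| ≥ 5σ.** We claim that if (2) fails, then 3r < N(n).

Suppose |ν| ≠ σ. Then μ(ν) ≥ 3 and p ≥ 1, so f ≥ 6, p ≤ f − 5 and $|\nu|<2^{f-3}$. Hence $r\le3\cdot4^f/128$, while $N(n)\ge49\cdot4^f/128$.

Suppose |ν| = σ, and put i = f − s. Failure of (2) gives
$$r\le\sigma^2/2+2^i\sigma\,(\sigma/2+s+i-7/2).$$
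If i = 2, then s − 3/2 ≤ σ/4 gives r ≤ 7σ²/2, while N(n) ≥ 45σ²/4. If i ≥ 3, then s − 1/2 ≤ 3σ/8 and $|n|\ge(2^i-1)\sigma$ give
$$3r\le3\sigma^2\Big(\tfrac12+\tfrac{2^i(4i-5)}8\Big)<\tfrac{\sigma^2}2(2^i-1)\big(2^i-\tfrac32\big)\le N(n).$$
This proves the claim.

So (2) holds whenever $3\cdot2^{j-1}\le N(n)+1$, and in particular for j < k(n). This proves part 1. It also shows that $N(n)\le3\cdot2^{\mu(n)}-2$, which gives part 2. ∎

Lemma 1 and (3) now give κ ≥ μ(n) for all n ≥ 3σ. If n ≥ 5σ or n = 6, then α(m) ≤ μ(n) + 1 for all m ≤ N, so (11) gives κ = μ(n).

## 7. The cases $n=3\cdot2^s$ and $n=2^s$

The Theorem agrees with the known values for n = 2, 4, 8 quoted in §1. So let g ≥ 4 be a power of 2, and let either n = 3g and M = 2g, or n = 4g and M = 8g.

For n = 4g, apply Lemma 3 with H = 2g and x = g to a single edge of length g/2. The result has weight 4g² − 1 and leaves 2g − 2 points unused. By (13) and Lemma 1 with B = g, we get $o_{4g^2-1}\le3$. So κ ≥ 2s − 5, as in [BD].

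For n = 3g, the only m ≤ N with α(m) > 2s + 1 is 4g² − 1. For n = 4g, every m ≤ N has α(m) ≤ 2s − 2. In view of (3) and (11), the following statement completes the proof of the Theorem.

**Proposition 4.**

1. *If n = 3g and m = 4g² − 1, then* $o_m\ge2$.
2. *If n = 4g, then* $o_m\ge1$ *for all m ≤ N. Moreover* $o_m\ge2$ *if α(m) = 2s − 3, and* $o_m\ge3$ *if α(m) = 2s − 2.*

*Proof.* It suffices to consider the elements $(2x_1)^jF(z)\in\mathcal R_{2N-m}$ with j ≤ 2. Up to an odd factor, $x_1^jF=\partial^{(M-1-j)}(x_1^{M-1}F)$. Also $e^{-2na}\equiv1$ mod 8. By (4), we must therefore bound the valuation of $[a^{M-1}]\,\rho^j\mathcal D_A$, where
$$n^2-\sum a_i=\Gamma_0+j,\qquad\Gamma_0=m+1+n-M .$$

**Step 1: valuations of monomials.** Consider a monomial $b^\beta\rho^{j'}\prod_l\varepsilon_{\delta_l}$ of $\rho^j\mathcal D_A$. It contributes only if $i=M-1-j'-\sum2\delta_l$ is at least β.

For 0 < δ < σ we have $\operatorname{ord}\binom n\delta=s-\operatorname{ord}\delta\ge\alpha(\delta)$, with equality only if σ − δ is a power of 2. By (5) and the subadditivity of α, the contribution has valuation at least
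$$\alpha(i)+j'+\sum\alpha(\delta_l)-\alpha(\beta)\ \ge\ s+1-\alpha(\beta).\tag{15}$$

Call the monomial *critical* if its contribution, including its coefficient, has valuation exactly s + 1 − α(β). Then:

* its coefficient is odd, and j′ ≤ 1;
* it has at most one factor $\varepsilon_\delta$, and then σ − δ is a power of 2 (two such δ would produce a carry);
* j′ = j = 0 if β ≡ 3 mod 4.

The last point holds because $\sum_iS(i,\beta)\zeta^i\equiv\zeta^\beta(1+\zeta)^{-\lceil\beta/2\rceil}$ mod 2, so that S(i,β) is even for such β and even i.

Put q = n − β. Put d = 2δ, or d = 0 if there is no factor ε. Note that d ≤ M − 1 − β.

**Step 2: critical coefficients.** Work modulo 2. Modulo ρ² we have $X(\xi)=T+(1+\rho)\xi$. So the effect of ρ is to replace b by b + ρ and to multiply $\mathcal D_A$ by a power of 1 + ρ. We may therefore set ρ = 0, at the cost of possibly replacing q by q − 1 when j′ = 1.

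Let θ(L) be the least power of 2 greater than L. From $(b+T)^{-1}=(1+b+T)/(b+b^2+u)$ we get
$$\varphi_L:=[u^L](b+T)^{-1}=\frac{(1+b)^{\theta(L)}}{(b+b^2)^{L+1}}\qquad(L\ge0).\tag{16}$$
This Laurent polynomial has degree θ(L) − 2L − 2, which is −1 for L = 0 and at most −2 otherwise.

Write $\varepsilon=\varepsilon_\delta$, and work modulo $(\varepsilon^2,\ u^n+\varepsilon u^{n-\delta})$. If some $a_i\ge2n$, then $v_{a_i}=\varepsilon v_{a_i-d}$. This reduces us to the case ε = 0, with $\sum a_i$ lowered by d.

Otherwise, divide all columns by b + T. Then $\mathcal D_A$ is det(b + T) times a minor of $(b+T)^{-1}$. The minor has rows i with 2i + 1 ∉ A, columns l with 2l ∈ A, and entries
$$\varphi_{i-l}+\varepsilon\,[\,i+\delta\ge n\,]\,\varphi_{i+\delta-l},$$
where $\varphi_L=0$ for L < 0. Along any of its terms, $\sum(2(i-l)+1)=n^2-\sum a_i$. Logarithmic differentiation of the norm, with dT/du = 1, gives $\det(b+T)=b^n(1+\varepsilon\varphi_{\delta-1})$. Since σ − δ is a power of 2, $\deg\varphi_{\delta-1}\le-M/4$.

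A critical monomial thus yields q′ ≤ q, d′ ∈ {0, d}, and $L_1,\dots,L_e\ge0$, such that $b^{-q'}$ occurs in $\prod\varphi_{L_i}$ and
$$\Gamma:=\sum(2L_i+1)=\Gamma_0+j+d'.$$
All $L_i$ are less than n, except that one may be as large as n − 1 + d′/2. If β ≡ 3 mod 4, then q′ = q or q′ ≤ q − M/4.

Let $e_1$ be the number of positive $L_i$. Put $\Omega=\sum(\theta(L_i)-1)$ and D = Ω − Γ + q′. By (16),
$$0\le D\le q'-e-e_1,\qquad\binom{\Omega+e-(\Gamma+e)/2}{D}\text{ is odd}.\tag{17}$$
In particular $2e_1\le q'$. We also have:
$$\text{if }q'=2g+1\text{ and }4\mid\Gamma,\text{ then }e\text{ is even and }e_1\le g-1.\tag{18}$$
Indeed, e ≡ Γ mod 2. If $e_1=g$, then e = g, Ω is even and D = 1. Since 4 divides g, the binomial coefficient in (17) is then even.

**Step 3: n = 3g.** Here $\Gamma_0=4g^2+g$. By (15), we must exclude critical monomials with α(β) = s, and treat β = M − 1.

Let α(β) = s. Then d ∈ {0, g}, and either q = 2g + 1 or q ≤ 3g/2 + 1. So either q′ ≤ 2g − 1 or (18) applies. In both cases $e_1\le g-1$. Every $\theta(L_i)$ is at most 4g, so
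$$\Omega\le(g-1)(4g-1)<\Gamma-q'.$$
This contradicts D ≥ 0.

For β = M − 1, only the monomial $b^{M-1}$ contributes, so set ρ = ε = 0. Write $X(\xi)=X_0(u)+\xi X_1(u)$. Over $\mathbb Z_{(2)}$, the determinant $\mathcal D_A$ is $\pm b^n$ times a minor of $X_1/(X_0-b)$. Its entries lie in $b^{-1}\mathbb Z_{(2)}[b^{-1}]$ and lift the $\varphi_L$ with L < n. We need the coefficient of $b^{-g-1}$ in this minor.

In a product of monomials that is nonzero mod 4, all factors but at most one have odd coefficient. Such a factor $b^{-i}$ satisfies $2L+1\le\theta(L)-1+i$, and i ≥ 2 if L > 0. This would give
$$\Gamma_0\le(2n-1)+\tfrac g2(4g-1)+g<4g^2+g,$$
which is false. This proves part 1.

**Step 4: n = 4g.** Since β ≤ n, we have α(β) ≤ s, with equality only for β = n − 1. So (15) gives $o_m\ge1$.

Let α(m) = 2s − 3. A critical monomial with β = n − 1 has q′ ≤ 1, hence Γ ≤ 1. But $\Gamma_0\ge n^2/8-n>1$. So $o_m\ge2$.

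Let α(m) = 2s − 2. Since m ≤ N, the number m + 1 is at least 4g² and is divisible by 2g. The terms of $\mathcal D_A$ with β = n − 1 add up to $\pm b^{n-1}\langle(x+a)^A\sum_iX(x_i+a)\rangle$. This vanishes for degree reasons, because $n^2-\sum a_i>2n-1$.

It remains to exclude critical monomials with α(β) = s − 1. For these, d ∈ {0, 4g, 6g}, and either q′ ≤ g + 1 or (18) applies. Let χ = 1 if d′ > 0, and χ = 0 otherwise. Every $\theta(L_i)$ is at most 4g, except that one may equal 8g if χ = 1.

If q′ ≤ g + 1, then $\Omega\le2g^2+4g\chi<\Gamma-q'$, contradicting D ≥ 0.

Otherwise q′ = 2g + 1, j = 0 and $e_1\le g-1$. Put $E=(g-1)(4g-1)+4g\chi-\Omega$. Since the $\theta(L_i)$ are powers of 2, either E ≥ 2g, or E = 0 and $e_1=g-1$. On the other hand,
$$E=g+2-D-(m+1-4g^2)-(d'-4g\chi),$$
and both brackets are nonnegative multiples of 2g. So E ≤ g + 2 < 2g, which forces E = 0 and $e_1=g-1$. As e is even, e ≥ g, and (17) gives 0 ≤ D ≤ 2. But then g + 2 − D is not a multiple of 2g, a contradiction. ∎

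This completes the proof of the Theorem.

## 8. Proof of the Corollary

Part 1 follows from Totaro's formula, since $k(2^s)=2s-2$ and $k(3\cdot2^s)=2s+2$.

For part 2, we have $0<n'<2^{e-1}$ and $r=N(n')+1+2^{e-1}(2n'-1)$. So f is e or e + 1. If f = e, the assertion is the definition of μ. If f = e + 1, then $2^{e-1}<|\nu|<2^e$, so μ(ν) ≥ e and (2) holds. In that case §4, applied to the triple (e, n′, n′), gives n′ + μ(n′) ≥ e − 1, as required.

For part 3 we use the following case of Ridout's theorem [R]: for each η > 0, $|c-2^i\sqrt2|\gg2^{-\eta i}$ for all integers c and i ≥ −2. Take η = 1/10.

Let k(n) = 2K and $n=\sigma n_1$, and suppose that (2) fails. Then $r\ll2^f(|\nu|+f)$, and
$$|n-\tfrac12-2^K\sqrt2|\ll(r+1)/n.\tag{19}$$
Ridout's theorem with $c=(n-\nu)/2^f$ gives $2^f\ll n_1^\eta(|\nu|+f)$.

If |ν| ≠ σ, then k(ν) − 2 ≤ μ(ν) < f, so $|\nu|\ll2^{f/2}$. Hence $r\ll n^{4\eta}$.

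If |ν| = σ, we get $2^f\ll\sigma n_1^{2\eta}$ and $r\ll\sigma^2n_1^{4\eta}$. Dividing (19) by σ gives $n_1^{-\eta}\ll\sigma^{-1}+n_1^{4\eta-1}$. So either $n_1$ is bounded, or $\sigma\ll n_1^\eta$ and $r\ll n^{6\eta}$.

Whenever $r\ll n^{6\eta}$, inequality (19) and Ridout's theorem with c = 2n − 1 bound n.

Finally, fix $n_1\ge5$ and let s → ∞ with |ν| = σ. Then i = f − s is bounded. The positive integer $\Delta=n_1^2-2^{2K+1-2s}$ is congruent to 1 mod $2^{i+1}$. It is not 1, because $n_1^2-1$ is not a power of 2. By (1),
$$p=(\Delta-1)\sigma/2^{i+1}+O(1)\ge\sigma-O(1).$$
So (2) holds for large s. ∎

## References

[BD] S. Baek and R. Devyatov, *Upper bounds on the torsion index of half-spin groups*, arXiv:2505.06705.

[G] A. Grothendieck, *Torsion homologique et sections rationnelles*, Séminaire C. Chevalley, Anneaux de Chow et applications, 1958, exposé 5.

[N] M. Nakagawa, *The integral cohomology ring of E₈/T*, arXiv, December 2009.

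[R] D. Ridout, *Rational approximations to algebraic numbers*, Mathematika 4 (1957), 125–131.

[T1] B. Totaro, *The torsion index of E₈ and other groups*, Duke Math. J. 129 (2005), 219–248.

[T2] B. Totaro, *The torsion index of the spin groups*, Duke Math. J. 129 (2005), 249–290.
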